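\documentclass[prl,twocolumn,amsmath,amssymb,floatfix]{revtex4}
\begin{document}

\title{Thermodynamic origin of the narrowing of the momentum distribution in superfluid $^4$He}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The momentum distribution of the uncondensed atoms in liquid $^4$He narrows below $T_\lambda$, an effect that has been ascribed to an unexplained coupling to the condensate fraction $n_0$. Under standard regularity assumptions on the $\lambda$ line, we show that the kinetic energy $K$ contains no term linear in $n_0$ at the transition. Instead $K$, the fitted width and the fitted condensate fraction all follow the enthalpy and the density. The virial theorem, with one approximation and no fitted parameter, then gives $K(T)$. At saturated vapor pressure the result matches the latest published Monte Carlo values to about 0.01 K. At 24 bar it gives a drop in $K$ of $2.2\pm0.2$ K, against $2.0\pm0.5$ K from neutron scattering, and traces half of the narrowing to the expansion of the liquid on cooling. We also derive the universal coefficient that couples the one-body density matrix to the specific heat.
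\end{abstract}
\maketitle

Bose-Einstein condensation (BEC) involves only a few percent of the atoms in liquid $^4$He. It is inferred from the change in the atomic momentum distribution $n({\bf k})$ on cooling through the transition temperature $T_\lambda$. The uncondensed atoms take part in this change, so their response must be understood before the condensate fraction $n_0$ can be isolated.

Determinations of $n_0$ from the kinetic energy per atom, $K$, assumed that the uncondensed distribution keeps its shape \cite{Sears,Mayers}. Diallo {\it et al.} \cite{Diallo} showed at $p=24$ bar that it does not. Its width $\bar\alpha_2$ falls by 0.075 \AA$^{-2}$ below $T_\lambda=1.86$ K, which supplies 65\% of the drop in $K$. Both this fall and $n_0$ were described by $1-(T/T_\lambda)^\gamma$ with $\gamma=13\pm2$. The authors inferred a coupling between the condensate and the other states, and left its nature open. At saturated vapor pressure (SVP), $K(T)$ has since been measured to 0.3--0.6 K \cite{Prisk} and computed by quantum Monte Carlo (QMC) to about 0.01 K at five temperatures up to 2 K \cite{Boninsegni}. To our knowledge the narrowing has remained unexplained.

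In this Letter we account for the narrowing and calculate its size. We first show that the true width cannot track $n_0$ either at $T_\lambda$ or at low temperature. We then show why the two {\it fitted} quantities nevertheless move together. Next we obtain $K(T)$ along an isobar from thermodynamic and ground-state data, Eq.~(\ref{law}). Finally we derive the critical temperature dependence of the one-body density matrix, Eq.~(\ref{universal}). The first two results follow from hypotheses stated below. The third neglects an explicit remainder, which we test against published data but do not bound. The fourth is an asymptotic scaling result. We report no new measurement or simulation.

The methods have several precedents. Thermodynamic relations along a $\lambda$ line are due to Pippard and to Buckingham and Fairbank \cite{Pippard}. Fisher and Langer \cite{Fisher} recognized that short-distance correlations share the singularity of the energy. Simulations showed that the energy lost below $T_\lambda$ is mainly kinetic \cite{Ceperley}, and Hirsch \cite{Hirsch} related this qualitatively to the expansion of the liquid. Our treatment of the virial adapts a construction of Bailey {\it et al.} for classical liquids \cite{Bailey}.

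We set $k_B=1$ and quote extensive quantities per atom. The density is $\rho=1/v$, the enthalpy is $H$, and the one-body density matrix is $n(s)=\langle\cos{\bf k}\cdot{\bf s}\rangle$. If $\alpha_2$ is the mean square of one component of ${\bf k}$ over all uncondensed atoms, then
\begin{equation}
K=\frac{3\hbar^2}{2m}(1-n_0)\,\alpha_2 ,
\label{width}
\end{equation}
with $3\hbar^2/2m=18.18$ K\,\AA$^2$. The model of Ref.~\cite{Diallo} excludes from $\bar\alpha_2$ a small low-momentum term $n_0f({\bf k})$, whose weight we call $I_fn_0$. Up to the kinetic energy of that term, $\bar\alpha_2$ obeys Eq.~(\ref{width}) with $n_0$ replaced by $(1+I_f)n_0$.

Consider an average $A=\langle a({\bf k})\rangle$, where $a$ is $\hbar^2k^2/2m$, or $\cos{\bf k}\cdot{\bf s}$, or a superposition of such cosines that decays rapidly in $s$. Add $h\sum_i a({\bf k}_i)$ to the Hamiltonian. For $A=K$ this changes the mass to $m/(1+h)$. The Gibbs free energy $G(T,p,h)$ gives $A$ and the entropy as
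\begin{equation}
A=\partial G/\partial h,\qquad S=-\partial G/\partial T .
\label{conj}
\end{equation}
The added term is short ranged and conserves the number of atoms. By universality it shifts $T_\lambda$ without changing the nature of the transition, and this is the physical content of our hypotheses. They do not apply to $A=n_0$, whose conjugate term has infinite range.

Near the transition $n_0\propto(T_\lambda-T)^\theta$, with $\theta=\nu(1+\eta)=0.697$ \cite{Chester}. A linear coupling of $A$ to the condensate would therefore mean
\begin{equation}
A=A_\lambda(h)-b(h)\,(-x)_+^{\theta}+o(|x|^\theta),
\label{track}
\end{equation}
with $b\neq0$. Here $x=T-T_\lambda(h)$ and $z_+=\max(z,0)$. The specific heat $C_p$ grows no faster than a logarithm \cite{Lipa}, so for any $\sigma<1$ there is an $M$ such that
\begin{equation}
|S(T,h)-S(T',h)|\le M|T-T'|^\sigma .
\label{holder}
\end{equation}

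Our first result is the following. {\it Suppose that $|T_\lambda(h)-T_\lambda(0)|\le L|h|$, and that Eqs.~(\ref{track}) and (\ref{holder}) hold uniformly for small $h$, with $b$ continuous and $0<\theta<\sigma$. Then $b(0)=0$.}

To prove it, put $T_0=T_\lambda(0)$ and define the second difference ${\cal D}F=F(T_0+d)-2F(T_0)+F(T_0-d)$. Since
\[
{\cal D}G=-\int_0^d[S(T_0+y)-S(T_0+y-d)]\,dy ,
\]
we have $|{\cal D}G|\le Md^{1+\sigma}$ at each $h$. Integration of Eq.~(\ref{conj}) over $h$ then gives, for any fixed $\zeta>0$,
\begin{equation}
\left|\int_0^{\zeta d}{\cal D}A\,dh\right|\le 2Md^{1+\sigma}.
\label{bound}
\end{equation}
In this range of $h$, the number $z=[T_\lambda(h)-T_0]/d$ satisfies $|z|\le L\zeta$. For $L\zeta<1$, Eq.~(\ref{track}) gives
\[
{\cal D}A=-b(h)\,d^\theta\left[(1+z)^\theta-2z_+^\theta\right]+o(d^\theta).
\]
Choose $\zeta$ so small that the bracket exceeds $1/2$. The left side of Eq.~(\ref{bound}) is then at least $[|b(0)|/2-o(1)]\zeta d^{1+\theta}$. Letting $d\to0$ forces $b(0)=0$, as claimed.

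For $A=K$, Eq.~(\ref{width}) now yields
\begin{equation}
\alpha_2(T)=\alpha_2(T_\lambda)\,[1+n_0+o(n_0)] .
\label{broad}
\end{equation}
The onset of BEC thus {\it broadens} the uncondensed distribution, because it removes atoms that had almost no kinetic energy. Both a constant width and a narrowing proportional to $n_0$ are excluded at the transition.

The same happens as $T\to0$. The free energy there is $E_0(\rho)-\pi^2T^4/90\rho\hbar^3c^3$, where the sound velocity obeys $c^2=(1+h)\rho(\rho E_0)''/m$ and primes denote density derivatives. Differentiating with respect to $h$ at fixed $\rho$ gives
\begin{equation}
K-K_0=\left[\frac12+\frac{\rho(\rho K_0)''}{2mc^2}\right]\frac{\pi^2T^4}{30\rho\hbar^3c^3},
\label{lowT}
\end{equation}
where $K_0(\rho)=\partial E_0/\partial h$ is the ground-state kinetic energy. Thermal expansion also enters at order $T^4$. In contrast, $n_0(T)/n_0(0)\simeq1-mT^2/12\rho\hbar^3c$ \cite{Ferrell}. By Eq.~(\ref{width}), $\alpha_2$ again increases with $n_0$. These two limiting effects are too small to have been resolved, but they show that $n_0$ is not the variable that controls the narrowing.

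To find the variables that do, write $\Sigma(x,p,h)=S(T_\lambda(p,h)+x,p,h)$ and $S_\lambda=\Sigma(0,p,h)$. Our second result uses the usual smoothness of the transition along the $\lambda$ line. {\it Suppose that $G$ and $T_\lambda$ are continuously differentiable, and that $\Sigma$, $\partial_h\Sigma$ and $\partial_p\Sigma$ are continuous and obey the bound (\ref{holder}) in $x$ for every $\sigma<1$. If $\partial_pS_\lambda\neq0$, as it is in helium} \cite{Ahlers}{\it , then for every $\sigma<1$}
\begin{equation}
A-A_\lambda=c_1(H-H_\lambda)+c_2(v-v_\lambda)+O(|x|^{2\sigma})
\label{affine}
\end{equation}
{\it along an isobar, with the same $c_1$ and $c_2$ in both phases.}

For the proof, differentiate $G(T_\lambda+x,p,h)=G_\lambda-\int_0^x\Sigma\,dx'$ with respect to $h$ at fixed $x$, and subtract the result at $x=0$. This gives the Pippard relation
\begin{equation}
A-A_\lambda=(\partial_hT_\lambda)(S-S_\lambda)-\int_0^x\partial_h\Sigma\,dx' .
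\label{pippard}
\end{equation}
The integral equals $x\,\partial_hS_\lambda+O(|x|^{1+\sigma})$. To the same accuracy, differentiation with respect to $p$ and integration of $dH=TdS$ give
\begin{align*}
v-v_\lambda&=(\partial_pT_\lambda)(S-S_\lambda)-x\,\partial_pS_\lambda,\\
H-H_\lambda&=T_\lambda(S-S_\lambda).
\end{align*}
Since $\partial_pS_\lambda\neq0$, these can be solved for $S-S_\lambda$ and $x$. Substitution in Eq.~(\ref{pippard}) proves Eq.~(\ref{affine}).

The result extends to the parameters extracted from neutron scattering. In the convolution description used in Refs.~\cite{Diallo,Prisk}, the intensity in a channel $y_l$ is
\begin{equation}
J_l=\frac1{2\pi}\int ds\,e^{iy_ls}I(s)R(Q,s)\,n(s).
\end{equation}
The final-state function $R$ is taken to be independent of $T$, and the resolution function $I$ cuts off large $s$. Each $J_l$ is therefore an average of the type $A$. By the implicit function theorem, the parameters at a nondegenerate, unconstrained least-squares minimum are smooth functions of the $J_l$ and of $T$. Expand them about $T_\lambda$. The linear terms have the form (\ref{affine}), and the quadratic terms are $O(|x|^{2\sigma})$.

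It follows that $\bar\alpha_2$ and the fitted fraction $n_0^{\rm fit}$ both obey Eq.~(\ref{affine}). By Eq.~(\ref{pippard}), each is a multiple of $S-S_\lambda$ plus a background linear in $T$. Their anomalies are therefore proportional to each other, which is the tracking noticed in Ref.~\cite{Diallo}. It requires no coupling to the condensate. It also follows that, at fixed resolution, $n_0^{\rm fit}$ lacks the exponent $\theta$ and ceases to measure $n_0$ close to $T_\lambda$.

We now calculate the coefficients for $A=K$, without restriction to the critical region. For a pair potential $u(r)$ and pair distribution $g(r)$, write $[F]=(\rho/2)\int Fg\,d^3r$. The energy and the virial theorem read $E=K+[u]$ and $3pv=2K-[r\,du/dr]$. For any number $j>2$ they combine into
\begin{equation}
(j-2)K=jE-3pv-[w],\qquad w=ju+r\frac{du}{dr}.
\label{virial}
\end{equation}
Subtract from Eq.~(\ref{virial}) the same identity for the ground state at the same density, which has pressure $P_0(\rho)$ and pair distribution $g_0$. Along an isobar let $\Delta$ denote the change from $T=0$, and put $\rho=\rho_0(1+\delta)$. Since $P_0(\rho_0)=p$, we have, up to $O(\delta^2)$,
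\begin{gather*}
E-E_0(\rho)=\Delta H,\qquad [P_0(\rho)-p]\,v=mc^2\delta,\\
K_0(\rho)-K_0(\rho_0)=\rho K_0'\delta .
\end{gather*}
The outcome is
\begin{equation}
\Delta K=\frac{j}{j-2}\Delta H+\left(\rho K_0'+\frac{3mc^2}{j-2}\right)\delta-{\cal R}+O(\delta^2),
\label{law}
\end{equation}
\begin{equation}
{\cal R}=\frac{\rho}{2(j-2)}\int w\,(g-g_0)\,d^3r .
\end{equation}

So far $j$ is arbitrary. For $u\propto r^{-j}$ the remainder ${\cal R}$ vanishes. For a realistic potential, Bailey {\it et al.} \cite{Bailey} observed that a pair function linear in $r$ across the first shell has a nearly constant sum at fixed volume. We accordingly choose $j$ so that $w$ has no curvature at the potential minimum $r_m$:
\begin{equation}
j=-2-r_m\,u^{(3)}(r_m)/u^{(2)}(r_m).
\end{equation}
For the Aziz potential \cite{Aziz}, $r_m^2u^{(2)}=74.9$ and $r_m^3u^{(3)}=-1473$ in units of the well depth, so $j=17.7$. {\it Our approximation is to neglect ${\cal R}$ at this value of $j$.} It is not meant for the phonon regime below about 0.6 K, where Eq.~(\ref{lowT}) applies and $\Delta K$ is below 1 mK.

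\begin{table}
\caption{Test of Eq.~(\ref{law}) at SVP. The QMC energies and the experimental densities are from Ref.~\cite{Boninsegni}. Changes are measured from $T=0.25$ K, and $\Delta H\simeq\Delta E$. Energies are in K.}
\begin{tabular}{|c|c|c|c|c|}
\hline\hline
$T$ (K)&$\Delta E$&$10^4\delta$&$\Delta K$, Eq.~(\ref{law})&$\Delta K$, QMC\\
\hline
1.00&0.000(7)&$-1.4$&$-0.004$&$-0.001(7)$\\
1.40&0.084(10)&0&0.095&0.096(10)\\
1.65&0.216(13)&6.4&0.263&0.266(13)\\
2.00&0.763(4)&33.4&0.964&0.954(4)\\
\hline\hline
\end{tabular}
\label{svp}
\end{table}

At SVP the ground-state calculations of Rota and Boronat \cite{Rota} give $\rho K_0'=26$ K, and $mc^2=27.3$ K \cite{Donnelly}. Equation (\ref{law}) becomes $\Delta K=1.127\,\Delta H+(31\,{\rm K})\,\delta$. Table \ref{svp} compares this with QMC results for 2048 atoms interacting through the Aziz potential. The largest discrepancy is 0.010 K. A stricter test is the difference $\Delta K-\Delta E$ at the three highest temperatures. We obtain 0.011, 0.047 and 0.201 K, against 0.012, 0.050 and 0.191 K from QMC. The choice of $j$ matters at this level: $j=12$ and $j=\infty$ would give $\Delta K=1.03$ and 0.85 K at 2 K.

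At 24 bar we use rounded values of the standard thermodynamic data: $\rho_0=0.0258$ \AA$^{-3}$ and $mc^2=63$ K \cite{Abraham}, $\rho_\lambda=0.0264$ \AA$^{-3}$ \cite{Kierstead}, and $S_\lambda=0.6$ \cite{Ahlers}. Interpolation in Ref.~\cite{Rota} gives $K_0=19.39$ K and $\rho K_0'=36$ K. For the entropy we use the empirical law $S\simeq S_\lambda\tau^{5.6}$, with $\tau=T/T_\lambda$ \cite{London}. It implies $\Delta G=-T_\lambda S_\lambda\tau^{6.6}/6.6$, so both $\Delta H$ and $\delta$ vary as $\tau^{6.6}$. At $T_\lambda$ we have $\Delta H=(5.6/6.6)T_\lambda S_\lambda=0.95$ K and $\delta=0.023$. The two terms of Eq.~(\ref{law}) are then 1.07 K and 1.10 K, and
\begin{equation}
K(T)\simeq19.4\,{\rm K}+(2.2\pm0.2\,{\rm K})\,\tau^{6.6},\qquad \tau\le1 .
\label{p24}
\end{equation}
The error allows 10\% for each of $\Delta H$ and $\delta$. It does not include ${\cal R}$, which has been tested precisely only at SVP. As a measure of the sensitivity, varying $j$ from 12 to $\infty$ moves the amplitude from 2.4 to 1.8 K.

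\begin{table}
\caption{Kinetic energy in K at 24 bar. The neutron values follow from Eq.~(\ref{width}) and Table I of Ref.~\cite{Diallo}, with errors added in quadrature. At $T_\lambda$ we use $n_0=0$ and the width 1.18 \AA$^{-2}$ adopted there. Taking $I_f=0.25$ would lower them by at most 0.15 K.}
\begin{tabular}{|c|c|c|}
\hline\hline
$T$ (K)&Eq.~(\ref{p24})&Neutron scattering\\
\hline
0.04&19.4&$19.4\pm0.4$\\
1.00&19.4&$19.6\pm0.4$\\
1.30&19.6&$19.6\pm0.4$\\
1.50&19.9&$19.8\pm0.2$\\
1.75&20.8&$20.5\pm0.4$\\
1.86&21.6&$21.5\pm0.4$\\
\hline\hline
\end{tabular}
\label{bar}
\end{table}

No neutron data enter Eq.~(\ref{p24}), yet it agrees with every point in Table \ref{bar}. With $n_0(0)=2.8\pm0.2$\% \cite{Diallo}, it gives a narrowing $\alpha_2(T_\lambda)-\alpha_2(0)=0.089\pm0.011$ \AA$^{-2}$. The share of the drop in $K$ due to narrowing is
\begin{equation}
\phi=1-n_0(0)\,K(T_\lambda)/\Delta K(T_\lambda)=0.72\pm0.04 .
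\label{share}
\end{equation}
Reference \cite{Diallo} does not quote $I_f$, but its figures imply $I_f\approx0.25$. In that convention our values become 0.081 \AA$^{-2}$ and 65\%, compared with the reported 0.075 \AA$^{-2}$ and 65\%.

The term $\rho K_0'\delta$ contributes 0.83 K, about half of the 1.6 K that Eq.~(\ref{share}) assigns to narrowing. This is zero-point energy released because the liquid expands by 2.3\% on cooling. At SVP, where $\Delta H\simeq1.4$ K and $\delta\simeq0.007$ at $T_\lambda$ \cite{Donnelly}, the same term is only 0.2 K. There we find $\Delta K(T_\lambda)=1.8$ K and, with $n_0(0)=0.071$ \cite{Boninsegni}, $\phi\simeq0.37$. This offers a further test. Up to 2 K the QMC values of $K$ are close to linear in $n_0$, and extending that line to $n_0=0$ would give 2.1 K instead of 1.8 K.

It remains to describe the change in the tail of $n(s)$, from which $n_0^{\rm fit}$ is drawn. We use conformal perturbation theory \cite{Caselle}, for $s$ large compared with the atomic spacing and small compared with the correlation length $\xi\propto|x|^{-\nu}$. Let $\epsilon$ be the energy operator of the three-dimensional XY critical point. Let $\hat n(s)$ be the operator whose mean is $n(s)$, with its ends at $\pm{\bf s}/2$. For $r\ll\xi$ the connected correlations are
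\begin{equation}
\langle\epsilon(0);\epsilon({\bf r})\rangle=\frac1{r^{2D}},\quad
\frac{\langle\hat n(s);\epsilon({\bf r})\rangle}{n(s)}=\frac{Zs^{D}}{r_+^{D}\,r_-^{D}},
\label{cft}
\end{equation}
where $r_\pm=|{\bf r}\pm{\bf s}/2|$. The conformal bootstrap gives $D=3-1/\nu=1.5114$ and $Z=0.6871$ \cite{Chester}.

Let $\hat q$ be the energy density minus $H$ times the number density. In the grand canonical ensemble, the derivative of any average along an isobar is $\partial_T\langle O\rangle=T^{-2}\int\langle O;\hat q({\bf r})\rangle d^3r$. The choice $O=\hat q$ gives $\rho C_p$. At long distances $\hat q/T=-{\cal N}\epsilon$, up to a constant and less singular operators, with ${\cal N}>0$. The unknown ${\cal N}$ can be read from the specific heat because $D$ is very close to $3/2$. Setting $D=3/2$ and integrating Eq.~(\ref{cft}) out to $r\sim\xi$ gives
\begin{align*}
\rho C_p&=4\pi{\cal N}^2\,[\ln\xi+{\rm const}],\\
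-T\partial_T\ln n(s)&=4\pi{\cal N}Zs^{3/2}\,[\ln(\xi/s)+{\rm const}].
\end{align*}
The region $r\gtrsim\xi$ adds the same amount to both brackets, since from there $\hat n(s)$ acts as $n(s)Zs^D\epsilon(0)$. The first line fixes the measured slope $\Lambda=-dC_p/d\ln|x|$ as $4\pi\nu{\cal N}^2/\rho$. Eliminating ${\cal N}$ and $\xi$, we obtain
\begin{gather}
-T\frac{\partial\ln n(s)}{\partial T}=\kappa s^{3/2}\left[C_p-\frac\Lambda\nu\ln\frac{s}{s_0}\right],
\label{universal}\\
\kappa=Z\sqrt{4\pi\nu\rho/\Lambda}=2.0\sqrt{\rho/\Lambda}.\nonumber
\end{gather}
The length $s_0$ is nonuniversal but is the same in both phases. Restoring $D-3/2=0.011$ multiplies $\kappa$ by $(s/\xi)^{0.011}[1+O(2D-3)]$. At SVP, $\Lambda\simeq0.63$ \cite{Lipa} and $\kappa=0.37$ \AA$^{-3/2}$.

At criticality $n(s)\propto s^{-1-\eta}$, and the Fourier transform of $s^{-\mu}$ is $2^{3-\mu}\pi^{3/2}k^{\mu-3}\Gamma(\frac{3-\mu}2)/\Gamma(\frac\mu2)$. The singular part of $T\partial_T\ln n({\bf k})$ is therefore $+0.84\,\kappa k^{-3/2}C_p$. States of small $k\gg1/\xi$ lose atoms on cooling, in keeping with Eq.~(\ref{broad}).

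Equation (\ref{universal}) also suggests an origin for the large $\gamma$. What follows is only an estimate, since it uses that equation outside its asymptotic range. Suppose that $n_0^{\rm fit}$ samples $n(s)$ near $s=4.5$ \AA. Drop the logarithm, keep the SVP value of $\Lambda$, and extrapolate $n(s)$ linearly in $H$. At 24 bar this gives $n(s,0)/n(s,T_\lambda)\approx1+\kappa s^{3/2}\Delta H/T_\lambda\approx3$, so that $n_0^{\rm fit}\propto1-\frac23\tau^{6.6}$. At 1.75 K, the only superfluid point with a substantial depletion, this equals 0.55, as does $1-\tau^{13}$. A large $\gamma$ can thus result from forcing $n_0^{\rm fit}$ to vanish at $T_\lambda$.

In summary, the narrowing of the momentum distribution in superfluid $^4$He is governed by the heat removed from the liquid and by its expansion. Given a regular $\lambda$ line, $K$ has no term linear in $n_0$ at the transition, and the fitted width and fitted condensate fraction share the singularity of the entropy. Equation (\ref{law}), with its remainder neglected, reproduces the published temperature dependence of $K$ at both ends of the liquid's pressure range.

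These results also explain why the kinetic-energy method \cite{Sears,Mayers} fails under pressure. That method identifies $n_0(0)$ with $\Delta K(T_\lambda)/K(T_\lambda)$. By Eq.~(\ref{law}) this ratio is 0.11 at SVP and 0.10 at 24 bar, while $n_0(0)$ falls from 0.071 to 0.028. The ratio is set by the enthalpy and the thermal expansion, and it yields $n_0$ only if the change in width is known independently.

\end{document}
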